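\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\def\grpz{{\mathbb Z}}
\def\qed{{\hfill $\Box$}}
\title{A short proof of the lower bound for the Chung-Diaconis-Graham
random process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $X_0=0$ and $X_{n+1}=2X_n+b_n\pmod p$, where the $b_n$ are independent and
uniform on $\{-1,0,1\}$. Hildebrand proved that if $c<1.00448\dots$, then
$X_n$ is still far from uniform after $c\log_2p$ steps. We derive this result,
with the same constant and with an error term that is a negative power of $p$,
by writing out two steps of the process and using the concavity of $y^t$ for
$0<t<1$.
\end{abstract}

\section{Introduction}

The random process of Chung, Diaconis, and Graham~\cite{cdg} is the reduction
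modulo an odd number $p$ of the sequence of integers given by $X_0=0$ and
\[
X_{n+1}=2X_n+b_n,
\]
where $b_0,b_1,\dots$ are i.i.d. In the case of main interest, $b_n$ is
uniform on $\{-1,0,1\}$. In what follows, $X_n$ is the unreduced integer and
$P_n$ is the law of $X_n\bmod p$. We compare $P_n$ with the uniform law $U$
on $\grpz/p\grpz$ through the variation distance
\[
\|P_n-U\|=\max_{A\subseteq\grpz/p\grpz}|P_n(A)-U(A)|.
\]

Since $|X_n|<2^n$, about $\log_2p$ steps are needed to make this distance
small. According to \cite{cdg}, $1.02\log_2p$ steps suffice for almost all odd
$p$, and it was left open there whether $(1+o(1))\log_2p$ steps do.
Hildebrand~\cite{mvh} showed that they do not. His proof rewrites
$(b_0,\dots,b_{n-1})$ in a standard binary form, finds the frequencies of
pairs of adjacent digits by a block decomposition and a case analysis, and
counts the typical strings by Stirling's formula. For further work on the lower
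bound, see \cite{neville} and \cite{mvhspl}. Eberhard and Varj\'u~\cite{ev}
showed that the best constant is $1/H$, where $H$ is the entropy rate of $X_n$
in bits. Their lower bound uses a Shannon-McMillan-Breiman theorem, which they
prove with the Efron-Stein inequality. To conclude that $1/H=1.01136\dots$
exceeds $1$, they quote a series for $H$, and its numerical evaluation, from
Hare, Hare, Morris, and Shen~\cite{hhms}.

We shall prove Hildebrand's theorem in the following form. The proof is
self-contained, and it needs no analysis of digits, no limit theorem, and no
evaluation of $H$. Let
\[
h=\frac49\log_2\frac92+\frac59\log_2\frac{18}5
\]
be the entropy of the probability vector $(2/9,\,5/18,\,5/18,\,2/9)$. This
vector is not uniform, so $h<2$. The number $2/h=1.00448\dots$ is exactly the
larger of the two constants obtained in \cite{mvh}.

\begin{theorem}
\label{mainthm}
Let $b_n$ be uniform on $\{-1,0,1\}$, and let $1<c_1<2/h$. There is a
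$\delta>0$, depending only on $c_1$, such that
\[
\|P_n-U\|\ge 1-4p^{-\delta}\qquad\mbox{whenever }n\le c_1\log_2p.
\]
In particular, $\|P_n-U\|\rightarrow1$ as $p\rightarrow\infty$ for such
$n=n(p)$.
\end{theorem}

We first illustrate the method on an easier example, which is also from
\cite{mvh}.

\begin{theorem}
\label{warmup}
Let $b_n$ take the values $1$ and $0$ with probabilities $0.4$ and $0.6$.
For some $c_2>1$, we have $\|P_n-U\|\rightarrow1$ as $p\rightarrow\infty$
whenever $n=n(p)\le c_2\log_2p$.
\end{theorem}

\section{Proof of Theorem~\protect\ref{warmup}}

For $x\in\grpz$, let $m_n(x)=P(X_n=x)$. Both theorems use the following
form of a standard bound of Chernoff~\cite{chernoff}.

\begin{proposition}
\label{propone}
If $0<t<1$, then
\[
1-\|P_n-U\|\le p^{t-1}\sum_{x\in\grpz}m_n(x)^t.
\]
\end{proposition}

{\it Proof}: Let $A$ be the set of residues of the integers $x$ with
$m_n(x)>1/p$. Each such $x$ contributes at most $1/p$ to $U(A)$, and each other
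$x$ contributes at most $m_n(x)$ to $1-P_n(A)$. Hence
\[
1-\|P_n-U\|\le U(A)+1-P_n(A)\le\sum_{x\in\grpz}\min(m_n(x),1/p).
\]
Now use $\min(y,z)\le y^tz^{1-t}$. \qed

\medskip

In Theorem~\ref{warmup}, the values $b_0,\dots,b_{n-1}$ are the binary digits
of $X_n$. So
\[
\sum_{x\in\grpz}\sqrt{m_n(x)}=(\sqrt{0.4}+\sqrt{0.6})^n=\rho^{n/2},
\qquad\mbox{where }\rho=1+2\sqrt{0.24}<2.
\]
With $t=1/2$, Proposition~\ref{propone} gives $1-\|P_n-U\|\le(\rho^n/p)^{1/2}$.
Any $c_2$ with $1<c_2<1/\log_2\rho$ therefore works. \qed

\section{Proof of Theorem~\protect\ref{mainthm}}
\label{mainsec}

From now on, $b_n$ is uniform on $\{-1,0,1\}$. The sum in
Proposition~\ref{propone} no longer factors. We get around this by adding
neighboring probabilities before taking powers. For $0<t\le1$, let
\[
q_n(x)=m_n(x)+m_n(x+1),\qquad S_n=\sum_{x\in\grpz}q_n(x)^t,
\]
and let $\lambda(t)=2(2/9)^t+2(5/18)^t$.

\begin{lemma}
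\label{lemmaone}
For all $n\ge0$, we have $S_{n+2}\le\lambda(t)S_n$.
\end{lemma}

{\it Proof}: The process reaches $2x$ only from $x$, and it reaches $2x+1$ only
from $x$ or $x+1$. Thus
\begin{equation}
\label{rec}
3m_{n+1}(2x)=m_n(x),\qquad 3m_{n+1}(2x+1)=m_n(x)+m_n(x+1).
\end{equation}
Fix $x$, and write $u=m_n(x)$ and $v=m_n(x+1)$. By (\ref{rec}), the values of
$3m_{n+1}$ at $2x$, $2x+1$, $2x+2$ are $u$, $u+v$, $v$. By (\ref{rec}) again,
the values of $9m_{n+2}$ at $4x,\dots,4x+4$ are
\[
u,\qquad 2u+v,\qquad u+v,\qquad u+2v,\qquad v.
\]
So the values of $9q_{n+2}$ at $4x,\dots,4x+3$ are
\[
3u+v,\qquad 3u+2v,\qquad 2u+3v,\qquad u+3v.
\]
The outer two have average $2q_n(x)$, and the inner two have average
$(5/2)q_n(x)$. Applying the concavity of $y\mapsto y^t$ to each pair, we get
\[
\sum_{j=0}^3q_{n+2}(4x+j)^t
\le2\left(\frac29q_n(x)\right)^t+2\left(\frac5{18}q_n(x)\right)^t
=\lambda(t)q_n(x)^t.
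\]
Summing over $x$ proves the lemma. \qed

\medskip

Each of $S_0$ and $S_1$ has at most four nonzero terms, all at most $1$, and
$\lambda(t)\ge\lambda(1)=1$. Hence Lemma~\ref{lemmaone} gives
$S_n\le4\lambda(t)^{n/2}$ for all $n$. Since $m_n\le q_n$,
Proposition~\ref{propone} shows that for $0<t<1$ and $n\le c_1\log_2p$,
\[
1-\|P_n-U\|\le4p^{t-1}\lambda(t)^{n/2}\le4p^{g(t)},
\qquad\mbox{where }g(t)=t-1+\frac{c_1}2\log_2\lambda(t).
\]
We have $g(1)=0$ and $g'(1)=1-c_1h/2>0$. So $g(t)<0$ for some $t$ in $(0,1)$,
and Theorem~\ref{mainthm} holds with $\delta=-g(t)$. \qed

\medskip

If one wants only some $c_1>1$, then $t=1/2$ will do, because
$\lambda(1/2)=(\sqrt8+\sqrt{10})/3<2$.

\section{Larger Values for $c_1$}

This section is not needed for Theorem~\ref{mainthm}. It shows that the same
argument, with $k$ steps in place of two, approaches the best possible constant.

The function $q_k(i)$ vanishes unless $-2^k\le i<2^k$. Also
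$q_k(i)=q_k(-1-i)$, since $X_k$ and $-X_k$ have the same law. For $0\le j<2^k$,
let $j'=2^k-1-j$ and
\[
w_j=\frac{q_k(j)+q_k(j-2^k)}2=\frac{q_k(j)+q_k(j')}2.
\]
The first expression shows that $(w_j)$ is the law of $(X_k-\xi)\bmod 2^k$,
where $\xi$ is uniform on $\{0,1\}$ and independent of $X_k$. Let
$h_k=-\sum_jw_j\log_2w_j$ and $\lambda_k(t)=\sum_jw_j^t$.

The difference $X_{n+k}-2^kX_n$ is independent of $X_n$ and has the law of
$X_k$. With $u=m_n(x)$ and $v=m_n(x+1)$, it follows that
\[
q_{n+k}(2^kx+j)=u\,q_k(j)+v\,q_k(j-2^k)=u\,q_k(j)+v\,q_k(j').
\]
The values for $j$ and $j'$ have average $w_jq_n(x)$, so concavity gives
$S_{n+k}\le\lambda_k(t)S_n$. Since $S_n\le2^k$ for $n<k$, we get
$S_n\le2^k\lambda_k(t)^{n/k}$ for all $n$. Taking $t$ close to $1$ as in
Section~\ref{mainsec}, we find that for each $c_1$ with $0<c_1<k/h_k$ there is a
$\delta>0$ such that
\begin{equation}
\label{general}
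\|P_n-U\|\ge1-2^kp^{-\delta}\qquad\mbox{whenever }n\le c_1\log_2p.
\end{equation}
For example, $k=3$ gives $(w_j)=(5,7,8,7,7,8,7,5)/54$ and $3/h_3\approx1.00659$.

Write $H(X_k)$ for the entropy of $X_k$ in bits, so that the entropy rate is
$H=\lim_{k\rightarrow\infty}H(X_k)/k$. As $(w_j)$ is the law of a function of
$(X_k,\xi)$, we have $h_k\le H(X_k)+1$. So any $c_1<1/H$ is less than $k/h_k$
for large $k$, and (\ref{general}) applies. This recovers the lower bound of
Eberhard and Varj\'u for this process, with a negative power of $p$ in place of
their error term $O(1/n)$. No constant above $1/H$ is possible: by
\cite[Theorem~1.1]{ev}, for each $\epsilon>0$ and almost all odd $p$, the
distance is $o(1)$ after $(1/H+\epsilon)\log_2p$ steps.

\section{Acknowledgments}

The constant $2/h$ and the numbers $2/9$ and $5/18$ are due to
Hildebrand~\cite{mvh}, who found the latter as frequencies of pairs of binary
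digits. The interpretation of the best constant in terms of entropy is due to
Eberhard and Varj\'u~\cite{ev}. Neville~\cite{neville} announced a sequence of
improvements of Hildebrand's constant, and no priority is claimed here for the
values $k/h_k$. Up to normalization, (\ref{rec}) is the recursion for Stern's
diatomic sequence. Its connection with sums of random digits $-1,0,1$ is known;
see Baake and Coons~\cite{bc}, who prove by Fourier methods that the limiting
measure is singular. Sums of powers of terms of that sequence have also been
studied as partition functions of spin chains; see \cite{fko}. What this note
adds is the pairing argument of Lemma~\ref{lemmaone} as a route to the lower
bound.

\end{document}
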